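# A Borodin–Gorin formula for the Heckman–Opdam hypergeometric function of type $BC_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the Heckman–Opdam hypergeometric function of type $BC_n$ as an explicit, absolutely convergent integral over interlacing patterns. The formula holds in every rank, for every complex spectral parameter, and with all three multiplicities free. The Borodin–Gorin presentation for $\mathfrak{gl}_n$, and with it the main theorem of Cherepanov and Khoroshkin, is a limiting case. We also construct interlacing Baxter operators of type $BC_n$ and compute their eigenvalues.

## 1. Known results and what is new

**Type A.** Cherepanov and Khoroshkin [CK, Theorem 3.1] prove that the interlacing integral of Borodin and Gorin [BG] equals the Hallnäs–Ruijsenaars integral up to Gamma factors. By [BCDK], this is equivalent to saying that the normalized interlacing integral is the $\mathfrak{gl}_n$ Heckman–Opdam function [CK, Corollary 3.1]. They also diagonalize interlacing Baxter operators for coupling $0<\operatorname{Re}g<1$ [CK, Theorem 3.2]. For Jack polynomials these constructions go back to [OO] and [KMS].

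**Type BC.** Here there are three multiplicities $k=(k_1,k_2,k_3)$, and the $\mathfrak{gl}_n$ function is the limit $k_1\to\infty$ [RKV]. The best results I know are the following.

- Rösler and Voit [RV1] give an explicit integral for $k=(d(p-n)/2,(d-1)/2,d/2)$ with $d\in\{1,2,4\}$ and real $p>2n-1$. It extends Harish-Chandra's integral for Grassmannians. Sawyer [Sa] derives its Laplace form.
- Shimeno [Sh] gives closed formulas for $k_3\in\{0,1\}$. Amri and Demni [AD] treat the rational limit in rank two.
- McSwiggen and Sahi [MS] prove, for every root system and $k\ge0$, that the function is the Laplace transform of a positive measure. The measure is obtained as a limit of discrete measures.
- For the polynomials there are branching rules that are sums over partitions [Ra, vDE]. Integral raising and Baxter operators were recently constructed for a degenerate system, the $BC$ Toda chain [BDK].

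**What is new.** Theorem 1 extends the interlacing presentation from the one-parameter $\mathfrak{gl}_n$ family to the three-parameter $BC_n$ family. To my knowledge it is the first explicit finite-dimensional integral for this function with $n$ and $k_3$ arbitrary. Theorem 2 gives Baxter operators for all $k_1,k_2\ge0$ and $k_3>0$. Section 7 recovers the theorem of [CK], gives a positive elementary integral on a three-dimensional set of multiplicities containing those of [RV1], and treats the rational limit in every rank. We do not construct a $BC_n$ analogue of the Hallnäs–Ruijsenaars integral.

## 2. Statements

Let $F(\lambda,k;t)$ be the Heckman–Opdam function, normalized by $F(\lambda,k;0)=1$. The positive roots are $e_i$, $2e_i$ and $e_i\pm e_j$ ($i<j$), with multiplicities $k_1,k_2,k_3$ respectively. Put
$$a=k_1+k_2+\tfrac12,\quad b=k_2+\tfrac12,\quad g=k_3,\quad \sigma=\frac{a+b-1}2,\quad \tau=\frac{a-b+1}2 .$$
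Then $\rho_i=\sigma+(n-i)g$. Write
$$\Phi_\lambda(x)=F(\lambda,k;t),\qquad x_i=\sinh^2(t_i/2),$$
with $\Phi=1$ in rank zero. For a tuple $x$, set
$$\chi_x(\zeta)=\prod_i(\zeta-x_i),\qquad \Pi(x)=\prod_i(1+x_i),\qquad \Delta(x)=\prod_{i<j}|x_i-x_j|.$$
For parameter vectors and multi-indices, $|c|$ is the sum of the entries and $(c)_j=\prod_i(c_i)_{j_i}$.

For $p_1<\dots<p_d$ and $\operatorname{Re}c_i>0$, the *Dixon–Anderson measure* on $p_1<q_1<p_2<\dots<q_{d-1}<p_d$ is
$$D_c(p;dq)=\frac{\Gamma(|c|)}{\prod_i\Gamma(c_i)}\,
\frac{\Delta(q)\prod_{i,j}|p_i-q_j|^{c_i-1}}{\prod_{i<j}|p_i-p_j|^{c_i+c_j-1}}\,dq .$$
We write $D_g$ when all $c_i=g$. Lauricella's function is
$$F_C(A,B;c;T)=\sum_{j\in\mathbb Z_{\ge0}^d}\frac{(A)_{|j|}(B)_{|j|}}{(c)_j\,j!}\,T^j .$$

Given an increasing positive tuple $z=(z_1,z_2,\dots)$, put $z_0=0$ and $\hat z=(z_0,z_1,z_2,\dots)$. Let $c=(c_0,c_1,\dots)=(a,g,\dots,g)$ have the same length as $\hat z$. For tuples $x,y$, define
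$$r_i(x)=\frac{\Pi(z)}{\Pi(x)}\,\frac{\chi_x(z_i)}{(1+z_i)\,\chi_{\hat z}'(z_i)}\qquad(i\ge0),$$
$$K_\mu(x,z,y;T)=\frac{\Pi(z)^{A+B-g}}{\Pi(x)^A\,\Pi(y)^B}\,F_C(A,B;c;T),\qquad A=\mu+\sigma,\quad B=\mu+\tau .$$
Products such as $r(x)r(y)$ are taken entrywise.

For $0<x_1<\dots<x_n$ and a function $f$ of $n-1$ variables, define the *raising operator*
$$\Lambda_n(\mu)f(x)=\int D_g(x;dz)\int D_c(\hat z;dy)\;K_\mu\bigl(x,z,y;-r(x)r(y)\bigr)\,f(y).$$
The domain of integration is
$$x_1<z_1<x_2<\dots<z_{n-1}<x_n,\qquad 0<y_1<z_1<\dots<y_{n-1}<z_{n-1}.$$

**Theorem 1.** *Let $\operatorname{Re}a>0$, $\operatorname{Re}g>0$, $b\in\mathbb C$ and $\lambda\in\mathbb C^n$. For $0<x_1<\dots<x_n$,*
$$\Phi_{(\lambda_1,\dots,\lambda_n)}(x)=\Lambda_n(\lambda_1)\,\Phi_{(\lambda_2,\dots,\lambda_n)}(x).\tag{1}$$
*Hence $\Phi_\lambda=\Lambda_n(\lambda_1)\Lambda_{n-1}(\lambda_2)\cdots\Lambda_1(\lambda_n)1$. This is an absolutely convergent integral over a bounded polytope of dimension $n(n-1)$.*

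For $n=1$, (1) is the classical formula $\Phi_\lambda(x)=(1+x)^{-A}\,{}_2F_1(A,B;a;x/(1+x))$.

Now let $z$ and $y$ have $n$ entries each, and define the *Baxter operator*
$$Q_n(\mu)f(x)=\int\limits_{x_1<z_1<\dots<x_n<z_n}\frac{\Delta(z)\prod_{i,j}|x_i-z_j|^{g-1}}{\Gamma(g)^n\,\Delta(x)^{2g-1}}\,dz\int D_c(\hat z;dy)\;K_{-\mu}\bigl(x,z,y;r(x)r(y)\bigr)f(y).$$

**Theorem 2.** *Let $k_1,k_2\ge0$, $g>0$, $\lambda\in\mathbb C^n$ and $M=\max_j|\operatorname{Re}\lambda_j|$. If $\operatorname{Re}\mu>\max\{\rho_1+M,\ a/2+n/4\}$, then $Q_n(\mu)\Phi_\lambda$ converges absolutely and equals $\Gamma(a+ng)\,\vartheta(\mu,\lambda)\,\Phi_\lambda$, where*
$$\vartheta(\mu,\lambda)=\frac{\Gamma(2\mu)}{\Gamma(\mu+\sigma)\Gamma(\mu+\tau)}\prod_{j=1}^n\frac{\Gamma(\mu+\lambda_j)\,\Gamma(\mu-\lambda_j)}{\Gamma(\mu+\lambda_j+g)\,\Gamma(\mu-\lambda_j+g)} .$$

We first prove Theorem 1 for Jacobi polynomials. The proof combines three classical ideas: the coupling in Anderson's proof of Selberg's integral [An], Appell's orthogonal polynomials on a simplex [DX], and Macdonald's observation that a triangular symmetric operator is diagonal in a triangular orthogonal basis [Ma].

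## 3. Preliminaries

We use the following standard facts. For (F1)–(F3) see [HS, Part I] and [Op]. The passage to the coordinates $x$ is in [RKV, §4].

**(DA)** [An; Fo, §4.2] The map $q\mapsto v$, $v_i=\chi_q(p_i)/\chi_p'(p_i)$, is a bijection from the interlacing region onto the open simplex $\{v_i>0,\ \sum v_i=1\}$. Its inverse is given by $\chi_q(\zeta)/\chi_p(\zeta)=\sum_i v_i/(\zeta-p_i)$. It carries $D_c(p;dq)$ to the Dirichlet measure $\mathrm{Dir}_c$, whose density is proportional to $\prod v_i^{c_i-1}$ and whose moments are $\int v^j\,d\mathrm{Dir}_c=(c)_j/(|c|)_{|j|}$.

**(F1)** $F$ is meromorphic in $k\in\mathbb C^3$, and is invariant under the Weyl group $W$ in both $\lambda$ and $t$. For $k\ge0$ it is entire in $\lambda$ and holomorphic in $t$ near $\mathbb R^n$. For real $t$ it then satisfies $|F|\le|W|^{1/2}\exp\max_{w}\operatorname{Re}\langle w\lambda,t\rangle$.

**(F2)** For partitions with at most $n$ parts, write $\eta\le\kappa$ if $\eta_1+\dots+\eta_i\le\kappa_1+\dots+\kappa_i$ for all $i$. Let $\mathcal P_\kappa$ and $\mathcal P_{<\kappa}$ be spanned by the monomial symmetric polynomials $\mathsf m_\eta(x)$ with $\eta\le\kappa$ and $\eta<\kappa$ respectively. For $k\ge0$ we have $\Phi_{\kappa+\rho}=P_\kappa/P_\kappa(0)$. Here the Jacobi polynomial $P_\kappa\in\mathsf m_\kappa+\mathcal P_{<\kappa}$ is determined by either of two conditions:

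- It is orthogonal to $\mathcal P_{<\kappa}$ for the probability measure
$$J(dx)\propto\Delta(x)^{2g}\prod_i|x_i|^{a-1}(1+x_i)^{b-1}dx\quad\text{on }-1<x_1<\dots<x_n<0.$$
- It satisfies $L_nP_\kappa=\sum_i\kappa_i(\kappa_i+2\rho_i)\,P_\kappa$, where
$$L_n=\sum_i\Bigl(x_i(1+x_i)\partial_i^2+(a+(a+b)x_i)\partial_i\Bigr)+2g\sum_{i\ne j}\frac{x_i(1+x_i)}{x_i-x_j}\partial_i .$$

**(F3)** For $k\ge0$, generic $\lambda$ and $t$ in the open chamber,
$$F(\lambda,k;t)=\sum_{w\in W}\mathbf c(w\lambda)\,e^{\langle w\lambda-\rho,t\rangle}\,\Theta_{w\lambda}(t).$$
Here $\Theta_\lambda$ is a power series in the variables $e^{-\langle\alpha,t\rangle}$, $\alpha$ simple. It has constant term $1$, converges in the unit polydisc, and is determined by Harish-Chandra's recursion. Further, $\mathbf c(\lambda)=\prod_{\alpha>0}\mathbf c_\alpha(\lambda)/\mathbf c_\alpha(\rho)$, with
$$\mathbf c_\alpha(\lambda)=\frac{\Gamma(\langle\lambda,\alpha^\vee\rangle+\frac12k_{\alpha/2})}{\Gamma(\langle\lambda,\alpha^\vee\rangle+\frac12k_{\alpha/2}+k_\alpha)}.$$

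**Lemma 3.** *For $k\ge0$, the Taylor coefficients of $F(\lambda,k;\cdot)$ at $0$ are polynomials in $\lambda$.*

*Proof.* $F$ is the $W$-average of Opdam's joint eigenfunction $G$ of the Cherednik operators, with $G(0)=1$ [Op]. The eigenvalue equation in the direction $t$ reads
$$\sum_it_i\partial_iG+\sum_{\alpha>0}k_\alpha\frac{\langle\alpha,t\rangle}{1-e^{-\langle\alpha,t\rangle}}(1-s_\alpha)G=\langle\lambda+\rho,t\rangle G .$$
Let $G_d$ be the homogeneous part of degree $d$. The equation expresses $\bigl(d+\sum k_\alpha(1-s_\alpha)\bigr)G_d$ through $G_0,\dots,G_{d-1}$, with coefficients affine in $\lambda$. For $d\ge1$ this operator is positive definite and independent of $\lambda$. Induct on $d$. ∎

**Lemma 4.** *Let $c\in\mathbb C^d$ with $\operatorname{Re}c_i>0$. The absolute values of the terms of $F_C(A,B;c;T)$ with $|j|=N\ge1$ sum to at most*
$$C\,N^{\operatorname{Re}(A+B)+(d-3)/2}\Bigl(\sum_i|T_i|^{1/2}\Bigr)^{2N},$$
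*where $C$ is locally bounded in $(A,B,c)$.*

*Proof.* For an integer $p\ge1$ we have $|(c_i)_p|\ge(p-1)!\operatorname{Re}c_i$ and $(\frac12)_p\le p!/\sqrt p$. So replacing every $c_i$ by $\frac12$ costs a factor $O(N^{d/2})$. Since $p!\,(\frac12)_p=(2p)!/4^p$, the multinomial theorem gives
$$\sum_{|j|=N}\prod_i\frac{|T_i|^{j_i}}{j_i!\,(\frac12)_{j_i}}\le\frac{(\sum_i|T_i|^{1/2})^{2N}}{N!\,(\frac12)_N}.$$
Finally, $(A)_N(B)_N/(N!\,(\frac12)_N)=O(N^{\operatorname{Re}(A+B)-3/2})$. ∎

**Coordinates and convergence.** Consider the domain of $\Lambda_n$. Put $z_{-1}=-1$ and $\psi(\zeta)=(\zeta+1)\chi_{\hat z}(\zeta)$. Define $w_i$ and $v_i$ by
$$\frac{\chi_x(\zeta)}{\psi(\zeta)}=\sum_{i=-1}^{n-1}\frac{w_i}{\zeta-z_i},\qquad \frac{\chi_y(\zeta)}{\chi_{\hat z}(\zeta)}=\sum_{i=0}^{n-1}\frac{v_i}{\zeta-z_i}.\tag{2}$$
Then $\sum_{i\ge-1}w_i=\sum_{i\ge0}v_i=1$ and $w_{-1}=\Pi(x)/\Pi(z)$. For $i\ge0$ put
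$$u_i=-(1+z_i)w_i=-\chi_x(z_i)/\chi'_{\hat z}(z_i).$$
Interlacing gives $u_i,v_i>0$. Moreover,
$$\chi_x(\zeta)=\chi_{\hat z}(\zeta)\Bigl(1-\sum_{i\ge0}\frac{u_i}{\zeta-z_i}\Bigr),\qquad \sum u_i=\sum x_i-\sum z_i,\tag{3}$$
$$-r_i(x)=-\frac{w_i}{w_{-1}}>0,\qquad r_i(y)=\frac{\Pi(z)}{\Pi(y)}\,\frac{v_i}{1+z_i}>0 .\tag{4}$$

Thus $-\sum r_i(x)=1-\Pi(z)/\Pi(x)$. Setting $\zeta=-1$ in the second identity of (2) gives $\sum r_i(y)=1$. By Cauchy–Schwarz, $T=-r(x)r(y)$ satisfies
$$\Bigl(\sum_i\sqrt{T_i}\Bigr)^2\le1-\frac1{\Pi(x)}<1 .\tag{5}$$

By Lemma 4, the kernel of $\Lambda_n$ is bounded when $x$ is bounded, locally uniformly in the parameters. By (DA), the total variation of $D_c(p;\cdot)$ does not depend on $p$. Hence **the iterated integral in Theorem 1 converges absolutely and is holomorphic in $(\lambda,a,b,g)$ on the stated domain.**

## 4. The polynomial case

In this section $k_1,k_2\ge0$ and $g>0$. Fix a partition $\kappa$ with $m=\kappa_1\ge1$, and put $\nu=(\kappa_2,\dots,\kappa_n)$. Let $S=|c|+b=a+b+(n-1)g$. For $\mu=m+\rho_1$ the parameters of the kernel are
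$$A=m+S-1,\qquad B=m+|c| .\tag{6}$$

### 4.1 An operator on the simplex

Fix $z$ so that $z_{-1},z_0,\dots,z_{n-1}$ are distinct. By (2), $w=(w_0,\dots,w_{n-1})$ is a system of affine coordinates on the monic polynomials $\chi_x$ of degree $n$. So symmetric polynomials in $x$ are polynomials in $w$. On them we let the Wright–Fisher operator act, with $z$ held fixed:
$$\mathcal D=\sum_{i,j=0}^{n-1}(\delta_{ij}w_i-w_iw_j)\,\partial_{w_i}\partial_{w_j}+\sum_{i=0}^{n-1}(c_i-Sw_i)\,\partial_{w_i}.$$
On polynomials, $\mathcal D$ is symmetric for the Dirichlet law of $(w_{-1},w)$ with parameters $(b,c)$ [DX]. It acts on monomials by
$$\mathcal Dw^j=\sum_ij_i(j_i-1+c_i)\,w^j/w_i-\varepsilon_{|j|}\,w^j,\qquad \varepsilon_N=N(N+S-1).\tag{7}$$

Let $\mathcal A$ be the polynomial algebra generated by the elementary symmetric polynomials $\mathsf e_p(x)$ and $\mathsf e_p(z)$. Give both $\mathsf e_p(x)$ and $\mathsf e_p(z)$ the weight $\omega_p=(1^p,0^{n-p})$, and let weights add under multiplication. Let $\mathcal A_\eta$ be spanned by the products of generators of weight $\le\eta$. The usual triangular expansion of $\mathsf m_\eta$ in elementary symmetric polynomials gives $\mathcal P_\eta\subset\mathcal A_\eta$. For $f\in\mathcal A$ and real $x_1<\dots<x_n$, put
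$$\mathcal Ef(x)=\int f(x,z)\,D_g(x;dz).$$

**Lemma 5.** *$\mathcal D\mathcal A_\eta\subset\mathcal A_\eta$ and $\mathcal E\mathcal A_\eta\subset\mathcal P_\eta$.*

*Proof.* Write $\mathcal D(fh)=f\mathcal Dh+h\mathcal Df+2\mathcal C(f,h)$. The form $\mathcal C$ is a derivation in each argument, and functions of $z$ act as constants. So for the first claim it suffices to show
$$\mathcal D\mathsf e_p(x)\in\mathcal A_{\omega_p},\qquad \mathcal C(\mathsf e_p(x),\mathsf e_q(x))\in\mathcal A_{\omega_p+\omega_q}.\tag{8}$$

With $c_{-1}=b$, the formulas $\mathcal Dw_i=c_i-Sw_i$ and $\mathcal C(w_i,w_j)=\delta_{ij}w_i-w_iw_j$ hold for all $i,j\ge-1$. From (2) and partial fractions we get
$$\mathcal D\chi_x(\zeta)=g\,\zeta(\zeta+1)\chi_z'(\zeta)+\bigl(a(\zeta+1)+b\zeta\bigr)\chi_z(\zeta)-S\chi_x(\zeta),$$
$$\mathcal C(\chi_x(\zeta),\chi_x(\xi))=\frac{\psi(\zeta)\chi_x(\xi)-\chi_x(\zeta)\psi(\xi)}{\zeta-\xi}-\chi_x(\zeta)\chi_x(\xi).$$
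In the first line, the coefficient of $\zeta^{n-p}$ is a combination of $\mathsf e_p(z)$, $\mathsf e_{p-1}(z)$ and $\mathsf e_p(x)$. This proves the first part of (8).

For the second part, write $\psi=\sum_{i=0}^n\psi_i\zeta^{n+1-i}$, where $\psi_i=\pm(\mathsf e_i(z)-\mathsf e_{i-1}(z))\in\mathcal A_{\omega_i}$. The quotient in the second line is a sum of terms
$$\pm\,\psi_i\,\mathsf e_j(x)\,\frac{\zeta^{n+1-i}\xi^{n-j}-\zeta^{n-j}\xi^{n+1-i}}{\zeta-\xi}.$$
Such a term contains $\zeta^{n-p}\xi^{n-q}$ only if $i+j=p+q$ and $\max(i,j)\ge\max(p,q)$. In that case concavity gives
$$\min(N,i)+\min(N,j)\le\min(N,p)+\min(N,q)\quad\text{for every }N,$$
which says $\omega_i+\omega_j\le\omega_p+\omega_q$. This proves (8).

For the claim about $\mathcal E$, (DA) gives $\mathsf e_p(z)=\sum_id_i\,\mathsf e_p(x_1,\dots,\widehat{x_i},\dots,x_n)$, where $d$ has law $\mathrm{Dir}_{(g,\dots,g)}$. So every generator of weight $\omega_p$ is a combination of squarefree monomials of degree $p$ in $x$. An element of $\mathcal A_\eta$ therefore expands into monomials in which any $N$ exponents sum to at most $\eta_1+\dots+\eta_N$. Its average over $d$ is symmetric in $x$, and so lies in $\mathcal P_\eta$. ∎

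The formulas in this proof do not depend on where $x$ and $z$ lie. We will obtain a polynomial identity on $(-1,0)$ and then use it on $(0,\infty)$.

**Lemma 6.** *For every real polynomial $\phi$, the polynomial $\mathcal E\,\phi(\mathcal D)P_\kappa$ is a scalar multiple of $P_\kappa$.*

*Proof.* The measure $J(dx)D_g(x;dz)$ lives on $-1<x_1<z_1<\dots<z_{n-1}<x_n<0$. Its density is proportional to
$$\Delta(x)\Delta(z)\prod_i|x_i|^{a-1}(1+x_i)^{b-1}\prod_{i,j}|x_i-z_j|^{g-1}.$$
Given $z$, the law of $x$ is thus the Dixon–Anderson measure with nodes $(-1,z_1,\dots,z_{n-1},0)$ and parameters $(b,g,\dots,g,a)$. By (DA), $(w_{-1},w)$ is then Dirichlet with parameters $(b,c)$, so $\phi(\mathcal D)$ is symmetric for this conditional law.

Put $\mathcal M=\mathcal E\phi(\mathcal D)$. For symmetric polynomials $f,h$ in $x$,
$$\int h\,\mathcal Mf\,dJ=\iint h\,\phi(\mathcal D)f\;J(dx)D_g(x;dz)=\int f\,\mathcal Mh\,dJ .$$
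By Lemma 5, $\mathcal M$ preserves $\mathcal P_\kappa$ and $\mathcal P_{<\kappa}=\sum_{\eta<\kappa}\mathcal P_\eta$. Hence $\mathcal MP_\kappa$ lies in $\mathcal P_\kappa$ and is orthogonal to $\mathcal P_{<\kappa}$. Apply (F2). ∎

### 4.2 A Poisson formula

The numbers $\varepsilon_N$ strictly increase with $N$. From now on take
$$\phi(\mathcal D)=\prod_{N=0}^{m-1}\frac{\mathcal D+\varepsilon_N}{\varepsilon_N-\varepsilon_m}.$$
By (7), this operator kills all polynomials in $w$ of degree less than $m$. It fixes every eigenfunction of $\mathcal D$ with eigenvalue $-\varepsilon_m$.

**Lemma 7.** *Let $f$ be a homogeneous polynomial of degree $m$ in $n$ variables. Suppose $w_0,\dots,w_{n-1}\le0$, and put $s_i=-w_i/w_{-1}$. Then, with $A,B$ as in (6),*
$$\phi(\mathcal D)\bigl[f(-w)\bigr]=\frac{(|c|)_m}{(A)_m}\;w_{-1}^{-A}\int F_C(A,B;c;sr)\,f(r)\,\mathrm{Dir}_c(dr).$$

*Proof.* It suffices to take $f(r)=r^l$ with $|l|=m$. Consider the Appell polynomial
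$$V_l(w)=\sum_j\gamma_jw^j,\qquad\gamma_j=\frac{(A)_{|j|}(-l)_j}{(c)_j\,j!}.$$
By (7), the coefficient of $w^j$ in $\mathcal DV_l$ is
$$\gamma_j\bigl[(A+|j|)(|j|-m)-\varepsilon_{|j|}\bigr]=-\varepsilon_m\gamma_j.$$
The only term of degree $m$ in $V_l$ is $(A)_m(-w)^l/(c)_l$. Therefore
$$\phi(\mathcal D)(-w)^l=\frac{(c)_l}{(A)_m}V_l .\tag{9}$$

Kummer's transformation ${}_1F_1(-l_i;c_i;\xi)=e^{\xi}\,{}_1F_1(c_i+l_i;c_i;-\xi)$ gives
$$V_l=\frac1{\Gamma(A)}\int_0^\infty e^{-\xi}\xi^{A-1}\prod_i{}_1F_1(-l_i;c_i;\xi w_i)\,d\xi
=w_{-1}^{-A}\sum_j\frac{(A)_{|j|}(c+l)_j}{(c)_j\,j!}\,s^j .$$
All terms are nonnegative after the transformation, which justifies termwise integration. Since $B=|c|+m$, we also have
$$\int r^{j+l}\,\mathrm{Dir}_c(dr)=\frac{(c)_l\,(c+l)_j}{(|c|)_m\,(B)_{|j|}} .$$
Integrating the nonnegative series $F_C$ termwise yields
$$\int F_C(A,B;c;sr)\,r^l\,\mathrm{Dir}_c(dr)=\frac{(c)_l}{(|c|)_m}\,w_{-1}^{A}\,V_l .$$
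Compare with (9). ∎

### 4.3 The top-degree part of $P_\kappa$

Fix $0<z_1<\dots<z_{n-1}$. The polynomial $P_\kappa$ has degree at most $m$ in the $\mathsf e_p(x)$, and hence in the coordinates $u$ of (3). Let $U(u)$ be its homogeneous part of degree $m$.

**Lemma 8.** *If $y$ interlaces $\hat z$ and $v$ is given by (2), then $U(v)=P_\nu(y)$.*

*Proof.* By triangularity,
$$P_\kappa=x_n^m\,\widetilde P(x_1,\dots,x_{n-1})+(\text{lower powers of }x_n),\qquad \widetilde P\in\mathsf m_\nu+\mathcal P_{<\nu}.$$
The coefficient of $x_n^m$ in $L_nP_\kappa$ is
$$L_{n-1}\widetilde P+\bigl[m(m-1)+(a+b)m+2g(n-1)m\bigr]\widetilde P=L_{n-1}\widetilde P+m(m+2\rho_1)\widetilde P.$$
The vector $\rho$ in rank $n-1$ is $(\rho_2,\dots,\rho_n)$. So (F2) gives $\widetilde P=P_\nu$.

Now put $u=Rv$. By (2) and (3), $\chi_x=\chi_{\hat z}-R\chi_y$. As $R\to\infty$, $n-1$ of its roots tend to $y$, and the remaining root is $R+O(1)$. Thus $U(v)=\lim R^{-m}P_\kappa=P_\nu(y)$. ∎

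**Proposition 9.** *Formula (1) holds for $\lambda=\kappa+\rho$.*

*Proof.* Let $0<x_1<z_1<\dots<z_{n-1}<x_n$, so that $w_i<0$ for $i\ge0$. Put $f(r)=U\bigl(((1+z_i)r_i)_i\bigr)$. Then $f(-w)=U(u)$, so $\phi(\mathcal D)P_\kappa=\phi(\mathcal D)[f(-w)]$.

Apply Lemma 7, and substitute $r=r(y)$. By (4), this means
$$r_i=\frac{h\,v_i}{1+z_i},\qquad h=\frac{\Pi(z)}{\Pi(y)}=\Bigl(\sum_i\frac{v_i}{1+z_i}\Bigr)^{-1}.$$
The map $v\mapsto r$ is a projective bijection of the simplex, with Jacobian $h^n/\Pi(z)$. Hence
$$\mathrm{Dir}_c(dr)=h^{|c|}\,\Pi(z)^{-g}\,\mathrm{Dir}_c(dv)=h^{|c|}\,\Pi(z)^{-g}\,D_c(\hat z;dy).$$
By Lemma 8, $f(r)=h^mP_\nu(y)$. Also $s=-r(x)$ and $w_{-1}=\Pi(x)/\Pi(z)$. Using $B=m+|c|$, we obtain
$$\phi(\mathcal D)P_\kappa=\frac{(|c|)_m}{(A)_m}\int K_{m+\rho_1}\bigl(x,z,y;-r(x)r(y)\bigr)\,P_\nu(y)\,D_c(\hat z;dy).$$

Integrate against $D_g(x;dz)$. Lemma 6 gives $\Lambda_n(m+\rho_1)P_\nu=\gamma P_\kappa$ for a constant $\gamma$. As $x\to0$, the kernel tends uniformly to $1$ by (5), and both measures have mass $1$. So $\gamma=P_\nu(0)/P_\kappa(0)$, and (1) follows from (F2). ∎

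## 5. Proof of Theorem 1

First keep $k_1,k_2\ge0$ and $g>0$. Fix $x$, let $\lambda\in\mathbb C^n$, and write $\lambda'=(\lambda_2,\dots,\lambda_n)$. The Dixon–Anderson measures are invariant under simultaneous scaling. So for $0<\delta\le1$, the right side of (1) at the point $\delta^2x$ is
$$I(\lambda,\delta)=\int D_g(x;dz)\int D_c(\hat z;dy)\;K_{\lambda_1}\bigl(\delta^2x,\delta^2z,\delta^2y;T(\delta)\bigr)\,\Phi_{\lambda'}(\delta^2y),$$
where
$$T_i(\delta)=\frac{\delta^2u_iv_i\;\Pi(\delta^2z)^2}{(1+\delta^2z_i)^2\,\Pi(\delta^2x)\,\Pi(\delta^2y)} .\tag{10}$$

The quantities $z_i,y_i,u_i,v_i$ are bounded on the domain of integration. By (5) and uniform continuity, $\sum|T_i(\delta)|^{1/2}$ stays below a constant less than $1$ for $\delta$ in a complex neighbourhood of $[0,1]$. By (F1), the function
$$\Phi_{\lambda'}(\delta^2y)=F\bigl(\lambda',k;2\operatorname{arsinh}(\delta\sqrt y)\bigr)$$
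is holomorphic and bounded on such a neighbourhood, uniformly in $y$. So $I(\lambda,\delta)-\Phi_\lambda(\delta^2x)$ is holomorphic in $\delta$ on a connected neighbourhood of $[0,1]$.

Each of its Taylor coefficients at $\delta=0$ is a polynomial in $\lambda$. For the factors $\Phi$ this is Lemma 3. For the powers of $\Pi$ it is the binomial series. For $F_C$ it holds because $T(\delta)=O(\delta^2)$, so only finitely many terms contribute. The degrees are bounded independently of $(z,y)$, so integration preserves the property.

By Proposition 9, these polynomials vanish at $\kappa+\rho$ for all partitions $\kappa\neq0$. Those points are Zariski dense in $\mathbb C^n$, so the polynomials vanish identically. Taking $\delta=1$ proves (1) for all $\lambda$.

Thus the iterated integral equals $\Phi_\lambda$ for $k_1,k_2\ge0$ and $g>0$. The integral is holomorphic on the connected domain $\operatorname{Re}a>0$, $\operatorname{Re}g>0$, $b\in\mathbb C$ (Section 3), and $\Phi_\lambda$ is meromorphic in $k$. They therefore agree on the whole domain, and in particular $\Phi_\lambda$ has no poles there. This holds in every rank, which gives (1) in general. ∎

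## 6. Proof of Theorem 2

Apply Theorem 1 in rank $n+1$, at the point $(x,R)$ and with spectral parameter $(-\mu,\lambda)$. Then $A=\sigma-\mu$ and $B=\tau-\mu$. We compute
$$\ell=\lim_{R\to\infty}R^{\sigma+ng-\mu}\,\Phi_{(-\mu,\lambda)}(x,R)$$
in two ways.

**From the integral.** We have $\Pi(x,R)=(1+R)\Pi(x)$ and $-r_i(x,R)=\frac{R-z_i}{R+1}\,r_i(x)$. Also
$$D_g((x,R);dz)=\frac{\Gamma((n+1)g)}{\Gamma(g)}\cdot\frac{\Delta(z)\prod_{i,j}|x_i-z_j|^{g-1}}{\Gamma(g)^n\Delta(x)^{2g-1}}\cdot\frac{\prod_j(R-z_j)^{g-1}}{\prod_i(R-x_i)^{2g-1}}\,dz,$$
and the last fraction is asymptotic to $R^{-ng}$. So the rescaled integrand tends pointwise to $\Gamma((n+1)g)/\Gamma(g)$ times the integrand of $Q_n(\mu)\Phi_\lambda(x)$, provided $F_C$ is continuous up to $\sum|T_i|^{1/2}=1$.

This is the case. Indeed $\operatorname{Re}(A+B)=a-2\operatorname{Re}\mu<-n/2$, so by Lemma 4 with $d=n+1$ the series converges absolutely and uniformly on $\sum|T_i|^{1/2}\le1$. In particular it is bounded there.

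To dominate the integrand, note that $\operatorname{Re}B<0$, since $\tau\le a/2+1/4$. By (F1), $|\Phi_\lambda(y)|\le C\,\Pi(y)^M$. As $\Pi(y)\le\Pi(z)$,
$$\bigl|\Pi(z)^{A+B-g}\,\Pi(y)^{-B}\,F_C\;\Phi_\lambda(y)\bigr|\le C\,\Pi(z)^{\operatorname{Re}A+M-g}.$$
The variables $z_1,\dots,z_{n-1}$ are bounded, and the singularities $|x_i-z_j|^{g-1}$ are integrable. Put $\epsilon=\operatorname{Re}\mu-\rho_1-M>0$. After integrating out $y$ and $z_1,\dots,z_{n-1}$, the absolute value of the rescaled integrand is, for large $z_n$, at most
$$C\,z_n^{-1-\epsilon}\,(1-z_n/R)^{g-1}.$$
The region $R/2<z_n<R$ contributes $O(R^{-\epsilon})$, and dominated convergence applies on the rest. This proves absolute convergence, and gives
$$\ell=\frac{\Gamma((n+1)g)}{\Gamma(g)}\,Q_n(\mu)\Phi_\lambda(x).\tag{11}$$
The bounds are locally uniform in $(\mu,\lambda)$. By continuity we may therefore assume that $(\mu,\lambda)$ is generic.

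**From the Harish-Chandra expansion.** Call the new coordinate $t_0$, so that $e^{t_0}\sim4R$. Since $\operatorname{Re}\mu>M$, only the terms of (F3) with spectral parameter $(\mu,w\lambda)$, $w\in W(BC_n)$, contribute to $\ell$.

In the limit, the variable $e^{-(t_0-t_1)}$ in $\Theta_{(\mu,w\lambda)}$ is set to zero. The remaining coefficients satisfy the rank $n$ recursion, so the series tends to $\Theta_{w\lambda}$.

The factors of $\mathbf c(\mu,w\lambda)$ from roots not involving $e_0$ give $\mathbf c(w\lambda)$. By the duplication formula, the product of the $\mathbf c_\alpha$ over the roots $e_0$, $2e_0$, $e_0\pm e_j$ is a constant times $4^{-\mu}\vartheta(\mu,\lambda)$, which does not depend on $w$. The powers of $4$ cancel, and we get
$$\ell=\frac{\vartheta(\mu,\lambda)}{\vartheta(\sigma+ng,\rho)}\,\Phi_\lambda(x).$$
The products in the denominator telescope:
$$\vartheta(\sigma+ng,\rho)=\frac{\Gamma(g)}{\Gamma((n+1)g)\,\Gamma(a+ng)}.$$
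Comparison with (11) proves the theorem. ∎

## 7. Consequences

### 7.1 The $\mathfrak{gl}_n$ theorem as a limit

Let $\mathcal F_\xi(X)$, $X\in(0,\infty)^n$, be the $\mathfrak{gl}_n$ Heckman–Opdam function with coupling $g>0$. It satisfies $\mathcal F_\xi(1,\dots,1)=1$ and $\mathcal F_{\xi+(s,\dots,s)}=(X_1\cdots X_n)^s\mathcal F_\xi$.

**Corollary 10** ([BG], [CK, Corollary 3.1]). *For all $\xi\in\mathbb C^n$ and $0<X_1<\dots<X_n$,*
$$\mathcal F_\xi(X)=\int\frac{(X_1\cdots X_n)^{\xi_1+(n-1)g/2}}{(Z_1\cdots Z_{n-1})^{\xi_1+ng/2}}\;\mathcal F_{(\xi_2,\dots,\xi_n)}(Z)\,D_g(X;dZ).$$

*Proof.* By homogeneity we may take $X_i=1+x_i$ with $x_i>0$. Let $\kappa$ be a partition and $\xi_i=\kappa_i+(n+1-2i)g/2$. Fix $k_2\ge0$ and let $k_1\to\infty$. By [RKV, Theorem 4.2], $\Phi_{\kappa+\rho}(x)\to\mathcal F_\xi(1+x)$ locally uniformly.

Use (1) with $\lambda=(-\kappa_1-\rho_1,\kappa_2+\rho_2,\dots,\kappa_n+\rho_n)$, which is $W$-conjugate to $\kappa+\rho$. Then $A=-\kappa_1-(n-1)g$ and $B=A+1-b$ stay fixed while $a\to\infty$.

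The measure $\mathrm{Dir}_c$ concentrates at $v=(1,0,\dots,0)$. So $y\to z$, and $T_i\to0$ for $i\ge1$. Every nonconstant term of $F_C$ contains such a $T_i$ or a factor $1/(a)_{j_0}$ with $j_0\ge1$. The absolute values of the coefficients decrease in $a$, so (5) and Lemma 4 dominate the series. Hence $F_C\to1$, and
$$\mathcal F_\xi(1+x)=\int\Pi(x)^{-A}\,\Pi(z)^{A-g}\,\mathcal F_{(\xi_2+g/2,\dots,\xi_n+g/2)}(1+z)\,D_g(x;dz).$$
This is the claim for these $\xi$. Lemma 3 holds for any root system, so the Taylor coefficient argument of Section 5 extends the claim to all $\xi$. ∎

With $X_j=e^{2\pi x_j}$ and $\xi=\mathrm i\lambda$, the operator in Corollary 10 is $\Gamma(ng)/\Gamma(g)$ times the operator $\Lambda_n^*$ of [CK]. Iteration gives their identity $\Psi^*=\prod_{j=1}^n\frac{\Gamma(g)}{\Gamma(jg)}\,\mathcal F$, which by [BCDK] is equivalent to their main theorem.

### 7.2 A positive elementary integral

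Assume $k_1,k_2\ge0$ and $k_3\ge k_2+\frac12$, that is, $\frac12\le b\le\min(a,g)$. This includes all the multiplicities of [RV1].

Following Kingman [Ki], put $p\oplus q=(p^2+q^2+2pq\,\xi)^{1/2}$. Each use of $\oplus$ takes a new independent $\xi\in[-1,1]$ with density proportional to $(1-\xi^2)^{b-3/2}$, or a random sign if $b=\frac12$. Let $\beta_i$ be independent $\mathrm{Beta}(b,c_i-b)$ variables, with $\beta_i=1$ if $c_i=b$.

**Corollary 11.** *In this range, the Lauricella factor in $\Lambda_n(\mu)$ equals*
$$\mathbb E\,(1\oplus Y)^{-2(\mu+\sigma)},\qquad Y=\sqrt{\beta_0T_0}\oplus\dots\oplus\sqrt{\beta_{n-1}T_{n-1}} .$$
*So Theorem 1 writes $\Phi_\lambda(x)$ as the integral, against an explicit probability measure, of a product of powers of positive algebraic functions, with exponents affine in $\lambda$.*

*Proof.* For $0\le q<p$, the classical formula [Er, §2.4] reads
$$\mathbb E\,(p\oplus q)^{2s}=p^{2s}\,{}_2F_1(-s,1-b-s;b;q^2/p^2).\tag{12}$$
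For $s=N\in\mathbb Z_{\ge0}$ it becomes the polynomial identity
$$\frac{\mathbb E\,(p\oplus q)^{2N}}{N!\,(b)_N}=\sum_{i+j=N}\frac{p^{2i}}{i!\,(b)_i}\,\frac{q^{2j}}{j!\,(b)_j}.$$
Since $\mathbb E\beta_i^N=(b)_N/(c_i)_N$, iteration gives
$$\frac{\mathbb E\,Y^{2N}}{N!\,(b)_N}=\sum_{|j|=N}\frac{T^j}{j!\,(c)_j}.$$
By (5), $Y\le\sum\sqrt{T_i}<1$. Hence $F_C(A,B;c;T)=\mathbb E\,{}_2F_1(A,B;b;Y^2)$. As $B=A+1-b$, formula (12) with $s=-A$ finishes the proof. ∎

In this range, Corollary 11 makes the symmetrized Laplace representation of [MS] explicit.

### 7.3 The rational limit

For $k\ge0$, the limit $\mathcal J_\lambda(x)=\lim_{\delta\to0}\Phi_{\lambda/\delta}(\delta^2x)$ exists locally uniformly. It is the Dunkl–Bessel function of type $B_n$ with multiplicities $(a-\frac12,g)$, in the variables $x_i=t_i^2/4$ [dJ, RV2].

**Corollary 12.** *For $a\ge\frac12$, $g>0$ and $\lambda\in\mathbb C^n$,*
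$$\mathcal J_\lambda(x)=\int D_g(x;dz)\int D_c(\hat z;dy)\;\prod_{i=0}^{n-1}{}_0F_1\Bigl(c_i;-\lambda_1^2\,\frac{\chi_x(z_i)\chi_y(z_i)}{\chi'_{\hat z}(z_i)^2}\Bigr)\,\mathcal J_{(\lambda_2,\dots,\lambda_n)}(y).$$

*Proof.* Take $b=\frac12$ and let $\delta\to0$ in $I(\lambda/\delta,\delta)$. The powers of $\Pi$ are $1+O(\delta)$. By (10), $T_i(\delta)/\delta^2\to u_iv_i$ uniformly, and $\delta^{2N}(A)_N(B)_N\to\lambda_1^{2N}$. For $\delta\le\delta_0\le1$ we have $\delta^{2N}|(A)_N(B)_N|\le\delta_0^{2N}\bigl((C/\delta_0)_N\bigr)^2$, with $C$ independent of $\delta_0$. For small $\delta_0$, Lemma 4 then gives a summable majorant, so we may pass to the limit termwise. ∎
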